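# Tight Privacy Accounting without Dominating Pairs

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical accountants for differential privacy replace a mechanism by one dominating pair of distributions and compose that pair. This step can be lossy when no single pair is the worst case, as in DP-SGD with fixed-size batches. We give an accountant for the true privacy curve of adaptive composition, where the adversary picks each round's pair from an arbitrary finite menu after seeing earlier outputs. For $k$ rounds and accuracy $\eta$, it uses $\mathrm{poly}(1/\eta)\log k$ operations per menu item and assumes no tail or moment bounds. It extends to fully adaptive composition under any additive budget, and to $k$ different menus in time linear in $k$. The main step shows that, for every menu, $\widetilde O(\tau^{-2})$ rounds of adaptivity and a $1+\tau$ factor in the number of queries match unlimited adaptivity. We also prove that computing the curve to exponential precision is EXP-hard. Hence a polynomial dependence on $1/\eta$ is necessary, unconditionally.

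## 1 Introduction

Differential privacy (DP) (Dwork et al., 2006a,b) limits what the output of an algorithm reveals about one record.

**Definition 1.1 (DP).** A mechanism $\mathcal M$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal M(x)\in S]\le e^\varepsilon\Pr[\mathcal M(x')\in S]+\delta$ for all neighboring datasets $x,x'$ and all events $S$.

Deployed systems run many mechanisms, each chosen in light of earlier answers. An accountant must find the smallest valid $\delta$ for each $\varepsilon$ under such *adaptive composition* (Dwork et al., 2010). When only the $(\varepsilon,\delta)$ parameters of each step are known, the problem is well understood. Kairouz et al. (2015) solved the homogeneous case, and Murtagh and Vadhan (2016) showed that the general case is #P-complete but approximable.

**Dominating Pairs.** Numerical accountants use finer information. They bound a mechanism by a *dominating pair* of distributions (Zhu et al., 2022) and convolve the privacy loss distribution of that pair (Koskela et al., 2020). Gopi et al. (2021) do this in time $\widetilde O(\sqrt k)$ for $k$-fold self-composition. For a broad class of mechanisms, Ghazi et al. (2022) reduce the time to $\mathrm{polylog}(k)$, and to $\widetilde O(k)$ for $k$ different mechanisms.

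These algorithms are accurate for the dominating pair, but they need not be accurate for the mechanism. A mechanism really offers the adversary a *menu* of pairs, one for each query, and the best choice may depend on the past. Three recent lines of work meet this obstacle.

- For exponential mechanisms, Dong et al. (2020) show that adaptivity matters. They give a recursion for the optimal bound, which they describe as intractable.
- For DP-SGD with fixed-size batches, dominating pairs can lose even to Rényi accounting (Lebeda et al., 2025; Bok, 2026). Bok leaves open whether dominating pairs can be bypassed.
- When privacy parameters are also chosen adaptively, composing privacy loss distributions is invalid in general (Regehr et al., 2026; Tran et al., 2026). The best general bounds pass through concentrated or Gaussian DP (Ganev et al., 2026).

**Our Contributions.** We determine the complexity of the true adaptive curve, up to the exponent of the accuracy $\eta$. For an arbitrary menu of $m$ pairs, we

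- obtain (Section 3) a tight accountant for $k$ adaptive rounds, with running time
$$\widetilde O\big(m\eta^{-4}+m\eta^{-2}\log k\big).$$
- extend it (Section 3) to fully adaptive composition under any additive budget, and to $k$ different menus in time linear in the input.
- derive (Section 4) tight accountants for fixed-size DP-SGD and for exponential mechanisms. We also show that every dominating pair can report $\delta\to1$ when the truth is $\delta\to0$.
- prove (Section 5) that high-precision accounting is EXP-hard, and that no deterministic accountant runs in time $(k/\eta)^{o(1)}$ times a polynomial in the input length.

**Algorithm Overview.** The adaptive curve is the value of a control problem whose state is the privacy loss. Discretizing it directly takes time $\widetilde O(mk^{1.5}/\eta)$. Repeated squaring, which underlies evolving discretization, does not apply because each step takes a maximum.

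We instead coarsen the adversary, who must now buy outputs in large bundles drawn from a single pair. Bundles are ordinary convolutions, and only a few are bought. To show that little is lost, we smooth the privacy loss with an auxiliary mechanism. Its scale is chosen so that one bundle barely changes the smoothed loss, while a small fraction of the budget suffices to simulate it. Such a scale exists for every menu, except when the adversary already wins almost surely.

**Related Work.** The backward recursion that we start from is standard. It appears in Dong et al. (2020), and versions of it appear in the study of privacy filters (Regehr et al., 2026; Tran et al., 2026). Filters were introduced by Rogers et al. (2016); additive budgets include the Rényi filter of Feldman and Zrnic (2021).

Comparing a control problem with its piecewise constant version by smoothing is due to Krylov (1999); see also Jakobsen et al. (2019). Those bounds are additive and depend on the coefficients. Ours is uniform over menus and polylogarithmic in $1/\delta$. We use the rounding of Doroshenko et al. (2022), a coupling argument in the style of Gopi et al. (2021), and characteristic functions as in Zhu et al. (2022).

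EXP-hardness is known for finite-horizon Markov decision processes (Balaji et al., 2019) and for stateless counter games (Arul and Reichert, 2013). From the latter we borrow the idea of storing a state in the digits of a counter and punishing illegal moves.

## 2 Preliminaries

Throughout, $C$ and $O(\cdot)$ denote absolute constants.

### 2.1 Privacy Loss Random Variables

A *pair* $a=(P,Q)$ consists of two distributions on one space. Its *privacy loss random variable* (PRV) is $Y_a=\log\frac{dP}{dQ}(\omega)\in(-\infty,\infty]$ for $\omega\sim P$. Let $\delta_\bot(\varepsilon)=(1-e^\varepsilon)_+$. The *curve* of $a$ is
$$\delta_a(\varepsilon)=\sup_S\,\{P(S)-e^\varepsilon Q(S)\}=\mathbb E\,\delta_\bot(\varepsilon-Y_a),\qquad\varepsilon\in\mathbb R .$$
Curves are 1-Lipschitz in $\varepsilon$. A function $f$ is a curve if and only if it is convex and nonincreasing in $e^\varepsilon$ and $\delta_\bot\le f\le1$ (Zhu et al., 2022). So suprema and mixtures of curves are curves. We say that $b$ *dominates* $a$ if $\delta_a\le\delta_b$.

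Define $T_af(\varepsilon)=\mathbb Ef(\varepsilon-Y_a)$, where $f(-\infty)$ is the limit of $f$. These operators are linear and monotone, they commute, and $T_a\delta_b=\delta_{a\otimes b}=T_b\delta_a$. Hence, for every curve $f$,
$$T_af\ge f,\qquad\text{and}\qquad\delta_a\le\delta_b+\gamma\ \Longrightarrow\ T_af\le T_bf+\gamma. \tag{1}$$

The *bias* of $a$ is $D=\frac{dP-dQ}{dP+dQ}\in[-1,1]$. Expectations involving $D$ are taken under $(P+Q)/2$, so $\mathbb ED=0$. The densities of $P$ and $Q$ with respect to this measure are $1\pm D$. Since $\min(p,e^\varepsilon q)\le e^{\varepsilon/2}\sqrt{pq}$,
$$1-\delta_{a_1\otimes\cdots\otimes a_n}(\varepsilon)\le e^{\varepsilon/2}\prod_t\mathbb E\sqrt{1-D_t^2}\le\exp\Big(\frac\varepsilon2-\frac12\sum_t\mathbb ED_t^2\Big).\tag{2}$$

### 2.2 Adaptive Composition

A *menu* $F$ is a set of pairs. In each round, a possibly randomized adversary picks $a\in F$ and receives a sample from $P_a$ or $Q_a$, according to a fixed secret bit. The *adaptive curve* is the supremum, over adversaries, of the curve of the two transcript distributions.

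The privacy loss of a transcript is the sum of the losses of its rounds. By backward induction, the adaptive curve of $k$ rounds is therefore
$$\delta_{F,k}=T_F^k\,\delta_\bot,\qquad T_Ff:=\sup_{a\in F}T_af .$$
With a different menu in each round it is $T_{F_1}\cdots T_{F_k}\delta_\bot$.

In *fully adaptive* composition, each pair has a cost $c_a>0$, and the adversary may continue while its total cost stays at most $B$. The adaptive curve is $u_B=\sup_nu_B^{(n)}$, where
$$u_B^{(0)}=\delta_\bot,\qquad u_B^{(n+1)}=\max\Big\{\delta_\bot,\ \sup_{c_a\le B}T_au^{(n)}_{B-c_a}\Big\}.$$
If all costs equal $1/k$, then $u_1=\delta_{F,k}$.

The next lemma says that erasing a few random rounds costs the adversary little. It and the other lemmas are proved in Appendix A.

**Lemma 2.1 (Thinning).** Let $\delta$ be the adaptive curve of $n$ rounds with menus $F_1,\dots,F_n$. Let $I\subseteq[n]$ be random, with $\Pr[t\in I]=r$ and $\Pr[t'\in I\mid t\in I]=r'$ for all $t\ne t'$, where $r,r'\ge1-\tau\ge\frac12$. Let $\delta^-$ be the adaptive curve when rounds outside $I$ return nothing and $I$ is not announced in advance. Then, for $L\ge2$ and $\varepsilon\le L$,
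$$\delta(\varepsilon)\le e^{3\tau L}\big(\delta^-(\varepsilon-\tau L)+e^{-L}\big).$$

### 2.3 Discretization Procedure

Fix a mesh size $h\le1$. Following Doroshenko et al. (2022), round a finite value of $Y_a$ at random to a neighboring point $\widetilde Y$ of $h\mathbb Z$, so that $\mathbb E[e^{-\widetilde Y}\mid Y_a]=e^{-Y_a}$. Leave $\infty$ unchanged. Then $\widetilde Y$ is the PRV of a pair $\tilde a$.

**Lemma 2.2 (Rounding).** Let $u$ be an adaptive curve of any of the kinds above, with boundedly many rounds. Let $\tilde u$ be the curve obtained by replacing each $a$ with $\tilde a$. If $\sum_th\,\mathbb E\min(|Y_{a_t}|,h)\le V$ for every allowed sequence of choices, then for $L\ge1$,
$$u(\varepsilon)\le\tilde u(\varepsilon)\le u\big(\varepsilon-C(V+\sqrt{VL}+hL)\big)+e^{-L}.$$

## 3 Bundled Composition Algorithm

Fix $\eta,\delta_{\rm err}\in(0,1)$ and $\varepsilon_{\max}\ge0$. Set
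$$L=C_2\Big(1+\varepsilon_{\max}+\log\frac1{\eta\,\delta_{\rm err}}\Big),\qquad\tau=\frac{\eta}{C_1L},$$
where $C_1$ is large and $C_2$ is large relative to $C_1$. In particular $L\ge\log(1/\tau)$. The notation $\widetilde O$ hides factors polynomial in $L$. It hides nothing that depends on $k$.

We count real arithmetic operations and evaluations of $\varphi_a(\xi)=\mathbb E\,e^{(i\xi-1/2)Y_a}$. For a finitely supported pair, one evaluation takes time linear in the support. Errors in $\varphi_a$ are amplified by at most $ke^{O(L)}$, so $O(L+\log k)$ bits of precision suffice. Let $G_h$ be the Gaussian pair whose PRV is $\mathcal N(h^2/2,h^2)$, and let $C_0\ge2$ be the constant of Theorem 3.3.

> **Algorithm 1: BundledCompose**
>
> **Input:** a menu $F$ of $m$ pairs, with costs $c_a$.
>
> 1. Set $\theta=\max\{\tau^2/(16L^2),\ \tau/m\}$, $B^*=1+C_0\tau$, $M=\lceil2B^*/\theta\rceil$ and $h=\tau/\sqrt M$.
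> 2. For each $a$, set $\Delta_a=\lceil\theta/c_a\rceil$ and $b_a=a^{\otimes\Delta_a}\otimes G_h$. Compute the rounded pair $\tilde b_a$.
> 3. If all costs are equal, set $\tilde c_a=\Delta_ac_a$ and call this the unit. Otherwise the unit is $\tau\theta$, and $\tilde c_a$ is $\Delta_ac_a$ rounded down to a multiple of the unit.
> 4. For each multiple $B\le B^*$ of the unit, in increasing order, compute on $h\mathbb Z\cap[-5L,5L]$
> $$\tilde v_B=\max\Big\{\delta_\bot,\ \max_{\tilde c_a\le B}T_{\tilde b_a}\tilde v_{B-\tilde c_a}\Big\}.$$
>
> **Output:** $\tilde\delta(\varepsilon)=\tilde v_B(h\lfloor\varepsilon/h\rfloor)+4e^{-L}$, for the last $B$.

**Theorem 3.1 (Self-composition).** For every menu $F$ of $m$ pairs and every $k\ge2$, Algorithm 1 with costs $1/k$ returns $\tilde\delta$ such that
$$\delta_{F,k}(\varepsilon)\le\tilde\delta(\varepsilon)\le(1+\eta)\,\delta_{F,k}(\varepsilon-\eta)+\delta_{\rm err}\qquad\text{for all }\varepsilon\in[0,\varepsilon_{\max}].$$
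Its running time is $\widetilde O(m\eta^{-4}+m\eta^{-2}\log k)$. It is also $\widetilde O\big((m/\eta)^{2.5}+(m/\eta)^{1.5}\log k\big)$.

**Theorem 3.2 (Fully adaptive composition).** For arbitrary costs, Algorithm 1 returns $\tilde\delta$ such that
$$u_1(\varepsilon)\le\tilde\delta(\varepsilon)\le u_{1+\eta}(\varepsilon-\eta)+\delta_{\rm err}\qquad\text{for all }\varepsilon\in[0,\varepsilon_{\max}].$$
Its running time is $\widetilde O(m\eta^{-5}+m\eta^{-2}\log k)$, where $k=2+1/\min_ac_a$.

In both cases the output is a valid privacy guarantee. Both theorems rest on the following structural result. Given $\theta$, let $v_B$ be the fully adaptive curve of the *bundled menu*. This menu offers $a^{\otimes\Delta_a}$ at cost $\Delta_ac_a$, where $\Delta_a=\lceil\theta/c_a\rceil$. Clearly $v_B\le u_B$, and a bundled adversary makes at most $B/\theta$ choices.

**Theorem 3.3 (Few rounds of adaptivity suffice).** There is an absolute constant $C_0$ such that the following hold for all $\tau\le1/10$ and $L\ge\log(1/\tau)$.

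1. For every menu, finite or infinite, and $\theta=\tau^2/(16L^2)$, we have $u_1(\varepsilon)\le v_{1+C_0\tau}(\varepsilon)+3e^{-L}$ for all $\varepsilon\le L$.
2. For a menu of $m$ pairs and $\theta=\tau/m$, we have $u_1\le v_{1+2\tau}$.

### 3.1 Analysis

We first prove Theorem 3.3. Call $a$ *cheap* if $c_a<\theta$. A bundle of a cheap pair costs less than $2\theta$, and every other pair has $\Delta_a=1$.

**Small menus.** A bundled adversary can simulate any adversary. It keeps a queue of unread outputs for each pair, and buys a bundle whenever the queue it needs is empty. At the end, each cheap pair has less than one bundle left over. The extra cost is below $2\theta m$, which proves part 2.

**The smoothing mechanism.** For $s\in(0,1]$, let $K$ be the pair with densities $\kappa(x)$ and $\kappa(-x)$, where
$$\kappa(x)\propto\frac{e^{x/2}}{\cosh(x/s)} .$$
Its PRV has density $\kappa$. We measure the strength of a pair at scale $s$ by
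$$H_s(a)=\mathbb E\min\{D^2/s^2,\ |D|/s\}.$$
This one quantity controls both how much $a$ disturbs $K$ and how fast $a$ simulates $K$.

**Lemma 3.4.** Let $s\in(0,1]$ and $L\ge1$.

1. If $g\ge0$ is bounded and $g(-\infty)=0$, then $T_aT_Kg\ge(1-8H_s(a))\,T_Kg$.
2. We have $\Pr[|Y_K|>4sL]\le e^{-L}$. If $H_s(a)>0$ and $n\ge CL^2\lceil1/H_s(a)\rceil$, then $\delta_K\le\delta_{a^{\otimes n}}+e^{-L}$.

**Choosing the scale.** Let $\rho(s)$ be the supremum of $H_s(a)/c_a$ over cheap $a$, and let $\rho^*=L^2/\tau$. If there is no cheap pair, or if $\rho(1)=0$, then $u=v$.

Suppose $\rho(1)\ge\rho^*$. Then some cheap $a$ has $\mathbb ED^2=H_1(a)\ge\rho^*c_a/2$. A bundled adversary can afford at least $1/(2c_a)$ copies of it. By (2), $1-v_1(\varepsilon)\le e^{L/2-\rho^*/8}\le e^{-L}$ for $\varepsilon\le L$, and we are done.

In the remaining case $0<\rho(1)<\rho^*$. For $s'<s$ we have $(s/s')\rho(s)\le\rho(s')\le(s/s')^2\rho(s)$. So $\rho$ is continuous and tends to infinity as $s\to0$. Fix $s$ with $\rho(s)=\rho^*$. Every cheap $a$ then satisfies
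$$8\Delta_aH_s(a)\le16\theta\rho^*=\tau.\tag{3}$$

**Comparing one step with one bundle.** Put $w_B=T_Kv_B$ for $B\ge0$, and $w_B=w_0$ for $B<0$. Let $a$ be cheap, and write $\Delta=\Delta_a$ and $c=c_a$. For $B\ge0$ we have $T_a^\Delta v_B\le v_{B+\Delta c}$. The function $(T_a-1)v_B$ is nonnegative and vanishes at $-\infty$. Lemma 3.4(1) and (3) give
$$w_{B+\Delta c}-w_B\ \ge\ \sum_{i<\Delta}T_a^iT_K(T_a-1)v_B\ \ge\ (1-\tau)\Delta\,(T_a-1)w_B .$$
The case $B=0$ also shows that $(1-\tau)\Delta(T_a-1)w_0\le1$. So for every real $B$,
$$(T_a-1)w_B\le\frac{w_{B+\Delta c}-w_B+\mathbf 1[B<0]}{(1-\tau)\Delta}.\tag{4}$$

**Smoothing the budget.** Let $Z$ be a Laplace variable of scale $\theta/\tau$, and put $W_B=\mathbb E\,w_{B+Z}$. For fixed $\varepsilon$, the function $w_B$ is bounded and nondecreasing in $B$. So $W'_B=\partial_BW_B$ is a mixture of translates of the Laplace density. In particular, $W'$ changes by a factor of at most $e^{2\tau}$ over any interval of length $2\theta$. Let $\pi=e^{-16L^2}$, which bounds $\Pr[Z>\tau]$ and $\Pr[Z<-\tau]$.

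Set $\beta=e^{6\tau}\le2$ and $\gamma=2\pi/\theta\le e^{-L}$. We claim that
$$T_aW_B\le W_{B+\beta c_a}+\gamma c_a\qquad\text{for all }a\in F\text{ and }B\ge\tau.\tag{5}$$
For cheap $a$, average (4) over $Z$. Using $1/\Delta\le c/\theta$ and $1/(1-\tau)\le e^{2\tau}$, we get
$$(T_a-1)W_B\le e^{4\tau}c\,W'_B+\gamma c=\beta c\,e^{-2\tau}W'_B+\gamma c\le W_{B+\beta c}-W_B+\gamma c .$$
If $a$ is not cheap, then $T_aw_B\le w_{B+c_a}+\mathbf 1[B<0]$. Averaging gives (5) again, since $\pi\le\gamma c_a$.

By (5) and induction on $n$, we have $u^{(n)}_B\le W_{\tau+\beta B}+\gamma B$ for all $n$ and all $B\ge0$. Therefore
$$u_1\le W_{\tau+\beta}+e^{-L}\le T_Kv_{2\tau+\beta}+2e^{-L}.$$

**Paying for the smoothing.** Choose a cheap $a$ with $H_s(a)\ge\rho^*c_a/2$. Let $n$ be the least multiple of $\Delta_a$ allowed by Lemma 3.4(2). The cost of $n$ copies is at most $CL^2(2/\rho^*+\theta)+2\theta=O(\tau)$. By (1),
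$$T_Kv_{2\tau+\beta}\le T_a^nv_{2\tau+\beta}+e^{-L}\le v_{1+O(\tau)}+e^{-L}.$$
This proves Theorem 3.3. $\square$

**Implementing the recursion.** For a curve $f$, put $f^\flat(\varepsilon)=e^{-\varepsilon/2}(1-f(\varepsilon))$. Then $0\le f^\flat\le\delta_\bot^\flat=e^{-|\varepsilon|/2}$. In these coordinates, maxima become minima. The operator $T_{\tilde b}$ becomes convolution with the weights $\nu_j=e^{-jh/2}\Pr[Y_{\tilde b}=jh]$, whose sum is at most 1.

We store $\tilde v_B^\flat$ on $[-5L,5L]$, clip it to $[0,1]$, and set it to zero elsewhere. Only the weights with $|jh|\le10L$ are needed. The recursion has depth at most $M$. If these weights have $\ell_1$ error $\zeta$, the final error in $\tilde v^\flat$ is at most $e^{-5L/2}+M\zeta$. For $\zeta\le e^{-2L}/(2M)$, the error in $\tilde v(\varepsilon)$ is at most $e^{-L}$ for $|\varepsilon|\le L$.

To obtain the weights, let $b=b_a$ and $y_j=\delta_b^\flat(jh)$. Rounding preserves a curve at grid points, so $y_j=\sum_l\nu_le^{-|j-l|h/2}$. Inverting this relation gives
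$$\nu_j=\frac{2\cosh(h/2)\,y_j-y_{j-1}-y_{j+1}}{2\sinh(h/2)}.$$
The Fourier transform of $\delta_b^\flat$ is
$$\varphi_a(\xi)^{\Delta_a}\,\frac{e^{-h^2(\xi^2+1/4)/2}}{\xi^2+1/4}.$$
Apply Poisson summation with a period of order $L$ that is a multiple of $h$, and keep the frequencies $|\xi|=O(\sqrt L/h)$. We have $\delta_b^\flat\le e^{-|\varepsilon|/2}$ and $|\varphi_a|\le1$. So the aliasing and truncation errors are at most $e^{-C'L}$, for any desired constant $C'$. This suffices because $M$ and $1/h$ are $e^{O(L)}$. One FFT then yields all the $y_j$.

**Putting it all together.** Let $\hat v$ be the bundled curve with costs $\tilde c_a$ and budget $B^*$. Since $\tilde c_a\ge(1-\tau)\Delta_ac_a$, we have $v_{B^*}\le\hat v\le u_{B^*/(1-\tau)}$.

The inequality $T_FT_{G_h}\le T_{G_h}T_F$ holds for every menu. So adding the Gaussian pairs raises $\hat v$ to at most $T_{G_h}^M\hat v$, and $G_h^{\otimes M}=G_\tau$. A Gaussian tail bound and Lemma 2.2, with $V=Mh^2=\tau^2$, show that the exact output $\tilde v$ of the recursion satisfies
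$$v_{B^*}(\varepsilon)\le\tilde v(\varepsilon)\le u_{1+O(\tau)}(\varepsilon-O(\tau L))+2e^{-L}.$$
With Theorem 3.3 and the numerical error above, this gives the bounds of Theorem 3.2.

When all costs are $1/k$, we have $u_{1+O(\tau)}=\delta_{F,n}$ for some $k\le n\le(1+O(\tau))k$. If $n>k$, apply Lemma 2.1 with $I$ a uniform $k$-subset of $[n]$. Here $r,r'\ge1-O(\tau)$ and $\delta^-\le\delta_{F,k}$, so
$$\delta_{F,n}(\varepsilon)\le e^{O(\tau L)}\big(\delta_{F,k}(\varepsilon-O(\tau L))+e^{-L}\big).$$
The choice of $\tau$ and $L$ gives the bounds of Theorem 3.1.

**Runtime analysis.** For each pair, the weights need $\widetilde O(1/h)$ evaluations of $\varphi_a$, each raised to the power $\Delta_a\le k$ by repeated squaring. Each budget level needs $m$ FFTs of length $\widetilde O(1/h)$. There are $O(M)$ levels for equal costs and $O(M/\tau)$ levels otherwise. Substituting $1/h=\sqrt M/\tau$ and $M=\widetilde O(\min\{\eta^{-2},m/\eta\})$ gives the stated running times. $\square$

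### 3.2 Heterogeneous Compositions

When every round has its own menu, nothing can be bundled. The mechanism $K$ still lets us use a mesh size that does not depend on $k$. The proof is in Appendix B.

**Theorem 3.5.** Let $F_1,\dots,F_k$ be explicit menus containing $m$ pairs and $N$ atoms in total. The curve $T_{F_1}\cdots T_{F_k}\delta_\bot$ can be approximated as in Theorem 3.1 in time $O(N)+\widetilde O(m\eta^{-4})$.

## 4 Applications

**The loss from dominating pairs.** No constant-factor correction makes a dominating pair tight.

**Proposition 4.1.** There are menus $F_k$, for $k$ a power of 16, with the following properties as $k\to\infty$. We have $\delta_{F_k,k}(0)\to0$. However, if $b_k$ dominates every pair in $F_k$, then $\delta_{b_k^{\otimes k}}(\varepsilon)\to1$ for every fixed $\varepsilon$.

*Proof.* Let $k=16^J$ and $\rho=J^{-1/2}$. For $j\le J$, put $d_j=4^{-j}$ and $p_j=\rho/(kd_j^2)$. Pair $j$ has bias $\pm d_j$ with probability $p_j/2$ each, and bias 0 otherwise. Every pair has $\mathbb E\sqrt{1-D^2}\ge1-\rho/k$. So the two transcript laws of any adversary have Bhattacharyya coefficient at least $1-\rho$, and $\delta_{F_k,k}(0)\le\sqrt{2\rho}$.

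In general $\delta_a(\varepsilon)=(1+e^\varepsilon)\,\mathbb E(D-\tanh\frac\varepsilon2)_+$. The bias of a dominating pair therefore satisfies
$$\mathbb ED^2\ge2\int_0^1\mathbb E(D-t)_+\,dt\ge\sum_j\int_{d_j/4}^{d_j}p_j(d_j-t)\,dt=\frac{9\sqrt J}{32k}.$$
Now apply (2). $\square$

**DP-SGD with fixed-size batches.** There are $n$ records, from a domain with at least three elements, and neighbors differ by replacing one record. In each of $k$ rounds, the adversary chooses a map $\psi$ from records to the unit ball of $\mathbb R^d$, where $d\ge2$. It sees the sum of $\psi$ over a uniform batch of size $qn<n$, plus $\mathcal N(0,\sigma^2I)$ noise. Let $\delta^\sigma$ be the worst-case privacy curve.

**Corollary 4.2.** In $\widetilde O(\eta^{-7}+\eta^{-5}\log k)$ operations and evaluations of an explicit two-dimensional integral, one can compute $\tilde\delta$ such that, on $[0,\varepsilon_{\max}]$,
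$$\delta^\sigma(\varepsilon)\le\tilde\delta(\varepsilon)\le(1+\eta)\,\delta^{\sigma/(1+\eta)}(\varepsilon-\eta)+\delta_{\rm err}.$$

*Proof.* Write $N_z=\mathcal N(z,\sigma^2I)$. Let $F_\sigma$ consist of the pairs
$$\big((1-q)N_z+qN_x,\ (1-q)N_z+qN_{x'}\big),\qquad\|z\|,\|x\|,\|x'\|\le1 .$$
To draw a batch, sample $qn$ of the unchanged records. Then, with probability $q$, swap a random one of them for the changed record. Given the sampled records and the candidate for the swap, a round is a translate of a pair in $F_\sigma$. Revealing these choices only helps the adversary, so $\delta^\sigma\le\delta_{F_\sigma,k}$. Equality holds because every pair is available when all unchanged records equal a third value.

A pair is determined, up to isometry, by the Gram matrix $\Sigma$ of $x-z$ and $x'-z$. If $\Sigma\preceq\Sigma'$, then the pair of $\Sigma'$ dominates that of $\Sigma$: apply the linear contraction that matches the vectors, then add noise to restore the covariance.

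Round the entries of $\Sigma+\eta I$ to multiples of $\eta/2$. This gives $\Sigma'$ with $0\preceq\Sigma'-\Sigma\preceq2\eta I$. Appending orthogonal components to $x$ and $x'$ realizes $\Sigma'$ in a ball of radius $1+\eta$, and hence in a planar disc of that radius. There are $O(\eta^{-3})$ such lattice matrices. Their pairs dominate those of $F_\sigma$ and, after scaling, belong to $F_{\sigma/(1+\eta)}$. Apply Theorem 3.1 to this finite menu. $\square$

**Exponential mechanisms.** Dong et al. (2020) reduce adaptive composition of $\varepsilon_0$-bounded-range mechanisms to the menu of two-point pairs with losses $t-\varepsilon_0$ and $t$, for $t\in[0,\varepsilon_0]$. Round $t$ up to a multiple $t'$ of $\eta\varepsilon_0$, and use the losses $t'-(1+\eta)\varepsilon_0$ and $t'$. These $O(1/\eta)$ pairs dominate the original ones and have range $(1+\eta)\varepsilon_0$. Theorem 3.1 thus evaluates their optimal adaptive bound in time $\widetilde O(\eta^{-5}+\eta^{-3}\log k)$, with an additional slack of $1+\eta$ in $\varepsilon_0$.

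## 5 Hardness of High-Precision Composition

Taking $\delta_{\rm err}=\eta$ in Theorem 3.1 gives additive error $3\eta$ in time polynomial in the input length and $1/\eta$, for bounded $\varepsilon$. We now show that a power of $1/\eta$ is unavoidable.

**Theorem 5.1.** Consider computing $\delta_{F,k}(\varepsilon)$ to additive error $\eta$. Here $F$ is an explicit menu with rational probabilities, and $k$, $\eta$ and $e^\varepsilon\in[1,2]$ are given in binary.

1. The problem is solvable in exponential time. It is EXP-hard under polynomial-time reductions that make two queries.
2. There is a constant $c>0$ such that no deterministic algorithm solves it in time $\mathrm{poly}(\text{input length})\cdot(k/\eta)^c$.

Both statements hold even if every pair has $O(1)$ outcomes.

**Proof Outline.** We encode a space-bounded interactive proof as a game in which a player adds random integers to one counter and tries to end at zero. We then turn each move into a pair. All pairs agree in their first two moments, and most of their mass lies on a common lattice walk. The only part of the privacy curve that the adversary can affect then measures how close the counter is to zero. The full proof is in Appendix C.

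## 6 Conclusions and Discussion

The true privacy curve of adaptive composition can be approximated, with no dominating pair, in time logarithmic in the number of rounds. Computing it to exponential precision requires exponential time.

Our results are theoretical: the constants are large, and we have not implemented the algorithm. When a tight dominating pair exists, the algorithm of Ghazi et al. (2022) has a better dependence on the accuracy. The best exponent of $1/\eta$ remains open. So does the question of whether $\widetilde O(1/\tau)$ rounds suffice in Theorem 3.3 for every menu.

## References

- Arul, A. and Reichert, J. The complexity of robot games on the integer line. arXiv:1301.7700, 2013.
- Balaji, N., Kiefer, S., Novotný, P., Pérez, G. A., and Shirmohammadi, M. On the complexity of value iteration. ICALP, 2019.
- Bok, J. Can Rényi accountants beat lossless accountants for DP-SGD? arXiv:2610.17120, 2026.
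- Dong, J., Durfee, D., and Rogers, R. Optimal differential privacy composition for exponential mechanisms and the cost of adaptivity. arXiv:1909.13830; ICML, 2020.
- Doroshenko, V., Ghazi, B., Kamath, P., Kumar, R., and Manurangsi, P. Connect the dots: Tighter discrete approximations of privacy loss distributions. PoPETs, 2022.
- Dwork, C., Kenthapadi, K., McSherry, F., Mironov, I., and Naor, M. Our data, ourselves: Privacy via distributed noise generation. EUROCRYPT, 2006a.
- Dwork, C., McSherry, F., Nissim, K., and Smith, A. Calibrating noise to sensitivity in private data analysis. TCC, 2006b.
- Dwork, C., Rothblum, G. N., and Vadhan, S. Boosting and differential privacy. FOCS, 2010.
- Feldman, V. and Zrnic, T. Individual privacy accounting via a Rényi filter. NeurIPS, 2021.
- Ganev, G., Doroshenko, V., Ganesh, A., Gomez, J. F., McKenna, R., and Kulynych, B. Tight end-to-end accounting for differentially private synthetic data. arXiv:2610.17249, 2026.
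- Ghazi, B., Kamath, P., Kumar, R., and Manurangsi, P. Faster privacy accounting via evolving discretization. ICML, 2022.
- Goldwasser, S., Kalai, Y. T., and Rothblum, G. N. Delegating computation: Interactive proofs for muggles. J. ACM 62(4), 2015.
- Gopi, S., Lee, Y. T., and Wutschitz, L. Numerical composition of differential privacy. NeurIPS, 2021.
- Jakobsen, E. R., Picarelli, A., and Reisinger, C. Improved order 1/4 convergence for piecewise constant policy approximation of stochastic control problems. Electron. Commun. Probab., 2019.
- Kairouz, P., Oh, S., and Viswanath, P. The composition theorem for differential privacy. ICML, 2015.
- Koskela, A., Jälkö, J., and Honkela, A. Computing tight differential privacy guarantees using FFT. AISTATS, 2020.
- Krylov, N. V. Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies. Electron. J. Probab. 4, 1999.
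- Lebeda, C. J., Regehr, M., Kamath, G., and Steinke, T. Avoiding pitfalls for privacy accounting of subsampled mechanisms under composition. SaTML, 2025.
- Murtagh, J. and Vadhan, S. The complexity of computing the optimal composition of differential privacy. TCC, 2016.
- Regehr, M., Hu, B., Leeman, E., Manurangsi, P., Tholoniat, P., and Lécuyer, M. Privacy filters are captured by residues. arXiv:2602.15815, 2026.
- Rogers, R., Roth, A., Ullman, J., and Vadhan, S. Privacy odometers and filters: Pay-as-you-go composition. NeurIPS, 2016.
- Tran, L., Koskela, A., Räisä, O., and Honkela, A. f-Differential privacy filters: Validity and approximate solutions. arXiv:2602.06756, 2026.
- Zhu, Y., Dong, J., and Wang, Y.-X. Optimal accounting of differential privacy via characteristic function. AISTATS, 2022.

## A Proofs of the Lemmas

*Proof of Lemma 2.1.* Fix a deterministic adversary for the $n$ rounds, and let $R_t$ be the likelihood ratio of its first $t$ outputs. Stop at the first time $\sigma$ with $R_\sigma>e^{2L}$. Call the transcript *large* if this happens. Write $P$ and $Q$ for the densities of the stopped transcript, and $R=P/Q$. The curve of this adversary at $\varepsilon$ is at most
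$$A:=P(\text{large})+\int_{\text{not large}}(P-e^\varepsilon Q)_+ .$$

In the thinned game, run the same adversary, and fill each erased round with a private sample from $Q_{a_t}$. Under the second hypothesis, the filled transcript has density $Q$. Under the first it has density $\mathbb E_IP_I$, where $P_I=\prod_{t\in I}p_t\prod_{t\notin I}q_t$ and $p_t,q_t$ are the one-round densities. Hence
$$\delta^-(r\varepsilon)\ge\int(\mathbb E_IP_I-e^{r\varepsilon}Q)_+ .$$
We bound the integrand where $P>0$.

If the transcript is not large, the AM–GM inequality gives $\mathbb E_IP_I\ge QR^r$. By concavity of $x^r$,
$$(R^r-e^{r\varepsilon})_+\ge rR^{r-1}(R-e^\varepsilon)_+\ge re^{-2\tau L}(R-e^\varepsilon)_+ .$$
If it is large, condition on $\sigma\in I$ and use AM–GM again. This gives $\mathbb E_IP_I\ge rPR_{\sigma-1}^{r'-1}\ge re^{-2\tau L}P$, while $e^{r\varepsilon}Q\le e^{-L}P$.

Integrating, we get $\delta^-(r\varepsilon)\ge re^{-2\tau L}A-e^{-L}$. The lemma follows from $r\ge e^{-\tau L}$ and $r\varepsilon\ge\varepsilon-\tau L$. $\square$

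*Proof of Lemma 2.2.* Curves are convex in $e^\varepsilon$. So Jensen's inequality gives $T_af\le T_{\tilde a}f$, and $u\le\tilde u$ follows by induction.

For the other bound, an adversary for the original pairs can round its observed losses with private coins, and then follow any policy for the rounded pairs. Let $Z_t=\widetilde Y_t-Y_t$, with $Z_t=0$ if $Y_t=\infty$. Given $Y_t$ and the past, $|Z_t|\le h$ and $\mathbb Ee^{-Z_t}=1$. Since $e^{-z}\le1-z+z^2$ on $[-1,1]$, we get $\mathbb EZ_t\le\mathbb EZ_t^2$.

If $|Y_t|<h$, then $\widetilde Y_t\ne0$ with probability $O(|Y_t|/h)$. So in all cases $\mathbb E[Z_t^2\mid Y_t]=O(h\min(|Y_t|,h))$. By Freedman's inequality, $\sum Z_t\le\varepsilon':=C(V+\sqrt{VL}+hL)$ except with probability $e^{-L}$. Thus
$$\mathbb E\,\delta_\bot\Big(\varepsilon-\sum\widetilde Y_t\Big)\le\mathbb E\,\delta_\bot\Big(\varepsilon-\varepsilon'-\sum Y_t\Big)+e^{-L}\le u(\varepsilon-\varepsilon')+e^{-L}.\qquad\square$$

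*Proof of Lemma 3.4(1).* It suffices to show that $\mathbb E[\kappa(x-Y_a);Y_a<\infty]\ge(1-8H_s(a))\kappa(x)$ for all $x$. Put $Y=\log\frac{1+D}{1-D}$. The left side divided by $\kappa(x)$ is $\mathbb E\Phi$, where
$$\Phi=\sqrt{1-D^2}\ \frac{\cosh(x/s)}{\cosh((x-Y)/s)},$$
and $\Phi=0$ if $|D|=1$. Let $t=\tanh(x/s)$ and $z=D/s$.

Suppose $|z|\le\frac12$. Then $|Y|\le2.2|D|$, $|Y-2D|\le|D|^3$ and $\sqrt{1-D^2}\ge e^{-D^2}$. Since $(\log\cosh)''\le1$,
$$\Phi\ge\exp\big(-D^2+tY/s-Y^2/(2s^2)\big)\ge1+2tz-4z^2 .$$
If $|z|>\frac12$, then $\Phi\ge0\ge1+2tz-4|z|$. In both cases $\Phi\ge1+2tz-8\min(z^2,|z|)$. Take expectations and use $\mathbb Ez=0$. $\square$

*Proof of Lemma 3.4(2).* The normalizing constant of $\kappa$ is at least $\pi s$. So $\kappa(x)\le\frac2{\pi s}e^{-|x|/(2s)}$, which gives the tail bound. The event $|x|\le4sL$ has the same probability under both hypotheses, and conditioned on it $K$ is $(4sL,0)$-DP. Let $\mathrm{RR}(\epsilon)$ be randomized response with log-odds $\epsilon$. It dominates every $(\epsilon,0)$-DP pair (Kairouz et al., 2015). Hence $\delta_K\le\delta_{\mathrm{RR}(4sL)}+e^{-L}$. We simulate $\mathrm{RR}(4sL)$ from $a$ in three steps. Write $H=H_s(a)$.

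*Step 1: at most $\lceil1/H\rceil$ copies of $a$ have total variation distance at least $s/64$.* Let $X$ be $D/s$ clipped to $[-1,1]$. Then $\mathbb E[DX]=sH$, $\mathbb EX^2\le H$ and $|\mathbb EX|\le H$. One copy has distance $\mathbb E|D|\ge sH$, which settles the case $H\ge1/16$.

Otherwise let $z_\pm=\mathbb E[(1\pm D)e^{iX}]$ be the means of $e^{iX}$ under $P$ and $Q$. Then $|z_\pm|\le1$ and $|z_\pm-1|\le3H$. Also $|z_+-z_-|\ge2\,\mathbb E[D\sin X]\ge sH$. Take $n_0=\lfloor1/(8H)\rfloor\ge1/(16H)$. Each product $z_+^jz_-^{n_0-1-j}$ is within $3/8$ of 1, so
$$|z_+^{n_0}-z_-^{n_0}|\ge\tfrac58\,n_0sH\ge s/32 .$$
The left side is at most twice the distance between $P^{\otimes n_0}$ and $Q^{\otimes n_0}$.

*Step 2: a pair at distance $d$ simulates $\mathrm{RR}(\epsilon)$ for some $\epsilon\ge d$.* Choose an event $S$ with $P(S)-Q(S)=d$. Output 1 with probability $\frac12+\frac12\mathbf 1_S-\frac14(P(S)+Q(S))$. Under the two hypotheses, the output is 1 with probabilities $\frac12\pm\frac d4$.

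*Step 3: amplification.* Take the majority of an odd number $r$ of copies of $\mathrm{RR}(\epsilon)$. Let $W$ be a sum of $r$ uniform signs. The majority is a randomized response with odds
$$\frac{\mathbb Ee^{\epsilon|W|/2}}{\mathbb Ee^{-\epsilon|W|/2}}\ge e^{\epsilon\,\mathbb E|W|/2}\ge e^{\epsilon\sqrt r/3}.$$
Since $\epsilon\ge s/64$, some $r=O(L^2)$ gives log-odds at least $4sL$. $\square$

## B Heterogeneous Composition

We prove Theorem 3.5. Let $\delta=T_{F_1}\cdots T_{F_k}\delta_\bot$. If $\sum_t\max_{a\in F_t}\mathbb ED^2\ge3L$, then $\delta\ge1-e^{-L}$ on $[0,L]$ by (2), and we output 1. Assume otherwise. Set $s=\tau$, $r=\tau^2/12$ and $h=r\tau^2$.

**Removing small losses.** The operator $T_a$ is linear in the law of the bias. By greedily matching positive and negative atoms, write this law in linear time as a mixture of mean-zero laws on at most two points. Merge the components supported in $[-r,r]$ into one component $a_0$.

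Let $b$ be the pair with bias $\pm r$. It dominates $a_0$, so $\lambda=\mathbb EY_{a_0}/\mathbb EY_b$ is at most 1. Let $a_0'$ run $b$ with probability $\lambda$ and return nothing otherwise. Replacing $a_0$ by $a_0'$ turns $a$ into a pair $a'$.

A component supported on $\{-d_1,d_2\}$ has $\mathbb ED^2=d_1d_2$ and $\mathbb E|D|=2d_1d_2/(d_1+d_2)$. So the unchanged components satisfy $\mathbb E|D|\le2\,\mathbb ED^2/r$. Moreover $\mathbb EY_b\ge2r^2$ and $\mathbb EY_{a_0}=O(\mathbb E_{a_0}D^2)$. Therefore
$$\mathbb E\min(|Y_{a'}|,1)=O(\mathbb E_{a'}|D|)=O(\mathbb E_aD^2/r).\tag{6}$$

**Comparing $a$ and $a'$.** The functions $\delta_{a_0}-\delta_\bot$ and $\delta_{a'_0}-\delta_\bot$ are nonnegative and supported in $[-3r,3r]$. They have the same integral, namely $\mathbb EY_{a_0}$. Since $\log\kappa$ is $(2/s)$-Lipschitz, their images under $T_K$ agree within a factor $e^{12r/s}=e^\tau$.

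For a curve $f=\delta_c$, we have $(T_{a_0}-1)f=T_c(\delta_{a_0}-\delta_\bot)$. The unchanged components contribute equal nonnegative terms to $a$ and $a'$. Hence
$$(1-\tau)(T_a-1)T_Kf\le T_K(T_{a'}-1)f,$$
and the same holds with $a$ and $a'$ exchanged.

Now $1+(1-\tau)(T_a-1)$ is the operator of $a$ erased with probability $\tau$. Let $\delta'$ be the adaptive curve of the modified menus. Let $\delta^-$ be the adaptive curve of the original menus with independent erasures. Induction over the rounds gives $\delta^-\le T_K\delta'$. By Lemma 2.1 and the tail bound for $K$,
$$\delta(\varepsilon)\le e^{3\tau L}\big(\delta'(\varepsilon-5\tau L)+2e^{-L}\big)\qquad(\varepsilon\le L).\tag{7}$$
The same bound holds with $\delta$ and $\delta'$ exchanged.

**Putting things together.** Round each $a'$ to $h\mathbb Z$. By (6), Lemma 2.2 applies with $V=O(hL/r)=O(\tau^2L)$. So rounding costs a shift of $O(\tau L)$ and an additive $e^{-L}$.

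Run the $k$-step recursion on $[-5L,5L]$ as in Section 3.1. The weights are now computed exactly from the atoms, so the truncation error is at most $e^{-L}$, whatever the value of $k$. Call the result $\hat\delta$, and extend it by rounding arguments down to the grid. Output $e^{3\tau L}(\hat\delta(\varepsilon-5\tau L)+3e^{-L})$. The two directions of (7) give the required bounds. Each pair needs one FFT convolution of length $O(L/h)=\widetilde O(\eta^{-4})$. $\square$

## C Analysis of the Reduction

We prove Theorem 5.1. For the upper bound, the likelihood ratio is determined by the number of times each atom has occurred. Exact dynamic programming over these count vectors takes exponential time.

For hardness we use the following theorem of Goldwasser et al. (2015). *Every language in P has a public-coin interactive proof with perfect completeness and soundness $1/2$, whose verifier runs in polynomial time and logarithmic space.*

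Fix $A\in\mathrm{DTIME}(2^{O(n)})$ and an input $x$ of large length $n$. Constants in this appendix may depend on $A$. Padding and the theorem above give a one-tape machine with $O(n)$ cells that always halts within $T$ steps, where $2^n\le T\le2^{O(n)}$. In each nonhalting state, either the prover or a fair coin picks one of two transitions. If $x\in A$, some prover makes the machine accept surely. Otherwise every prover makes it accept with probability at most $1/2$.

We may assume that every transition moves the head and changes the scanned symbol. For the latter, add to each cell a bit that flips on every visit.

**A game with one counter.** Create a *place* for each (cell, symbol), a place for each (cell, state), and one extra place. Number the places $0,1,2,\dots$. A configuration is a set of $N=O(n)$ tokens, one for each cell and one for the head. Let $\rho=1/(4T)$. The following moves are available at all times, and token counts may become negative.

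- A *machine move* for a cell, a state and a symbol removes the two corresponding tokens and adds the two tokens produced by a transition. A prover state has one move per transition. A coin state has one move, which picks its transition at random. Independently, the move raises a *flag* with probability $\rho$.
- For each cell, one further machine move transfers a token from that cell's accepting state to the extra place. It always raises a flag.
- A *cleanup move* removes one token from a chosen place.
- The *idle move* does nothing.

Let $J=4(T+N+1)$. If place $i$ holds $x_i$ tokens, define the counter
$$Z=\sum_ix_i4^i+\Gamma\,(\#\text{cleanups}-N)+\Gamma^2(\#\text{flags}-1).$$
Choose $\Gamma=2^{O(n)}$ so large that, within $J$ moves, $Z=0$ only if all three terms vanish. Each move adds to $Z$ a random integer whose law depends only on the move. The game starts from the initial configuration, with counter value $Z_0$. The player wins if $Z=0$ at the end.

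**Claim C.1.** Suppose the game lasts $j\in[J/4,J]$ moves. If $x\in A$, then one strategy, the same for all such $j$, wins surely. If $x\notin A$, then every strategy loses with probability at least $\rho^2/4$.

*Proof.* If $x\in A$, follow the honest prover until the first flag, remove the $N$ tokens, and then idle.

Let $x\notin A$. Let $y$ be the token vector produced by the machine moves alone. A win requires exactly one flag, and it requires $\sum y_i4^i$ to be a sum of $N$ powers of 4. Call a machine move *illegal* if it removes a token that is absent from $y$.

Legal moves trace a run of the machine. So the probability that a flag is raised before any illegal move is at most $\frac12+\rho T=\frac34$. In the remaining event, either the game ends with no flag and the player loses, or an illegal move is made before any flag. That move raises a flag with probability at least $\rho$.

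Just after it, $y$ has entries in $\{-1,0,1,2\}$ that sum to $N$, and some entry is $-1$. Converting $\sum y_i4^i$ to base 4 requires at least one borrow and no carry. So this number is negative or has digit sum greater than $N$. In either case it is not a sum of $N$ powers of 4. The player must therefore make another machine move, which raises a second flag with probability at least $\rho$. $\square$

We also use a *reference game*. It has one additional move, which adds $-Z_0$, so it can always be won.

**From moves to pairs.** Choose an integer $\Lambda=2^{O(n)}$ such that $|Z|<\Lambda/2$ for $J$ moves in both games. We replace an increment $\xi$ by a variable $X\equiv\xi/\Lambda\pmod1$. Let $r$ be the fractional part of $\xi/\Lambda$. Draw $r$ or $r-1$ so that the mean is zero. Then add an independent uniform sign with probability $1-r(1-r)$. Given $\xi$, we have $\mathbb EX=0$, $\mathbb EX^2=1$ and $|X|\le2$.

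Let $k=2^{O(n)}$ be a sufficiently large power of 16, and let $p=J/(2k)$ and $\lambda=k^{-4}$. For each move $a$, define a labeled outcome with a value $X$ and law $Q_a$ as follows.

- With probability $p$, the round is *active*. The move is played, and $X$ is drawn as above.
- Otherwise $X$ is a *filler*, equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$.

Set $dP_a=(1+\lambda X)\,dQ_a$. This gives a menu $F$ of $O(n)$ pairs, each with $O(1)$ outcomes and $O(n)$-bit probabilities. Let $F^+$ be the menu of the reference game.

Put $t_0=Z_0/\Lambda-\frac12\in(-1,0)$ and $e^\varepsilon=1-\lambda t_0$. Let $t$ be $t_0$ plus the sum of the active values, and let $U$ be the sum of the fillers. The likelihood ratio is $\prod(1+\lambda X_i)=1+\lambda\sum X_i+O(\lambda^2k^2)$. So, with expectations under the second hypothesis and the supremum over adversaries,
$$\delta_{F,k}(\varepsilon)=\lambda\sup\mathbb E(t+U)_++O(k^{-6}).\tag{8}$$

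**Extracting the counter.** Since $U$ is an integer,
$$(t+U)_+=U_++t\,\frac{1+\operatorname{sgn}U}2+R,\qquad R=\sum_{i\ge0}e_i(|t|-i)_+\mathbf 1[U=-i\operatorname{sgn}t],$$
where $e_0=\frac12$ and $e_i=1$ for $i\ge1$.

Sample in advance the set of active rounds and all the fillers, and call this information $\mathcal G$. Let $j$ be the number of active rounds. Given $\mathcal G$, the adversary is a randomized strategy for the $j$-move game. Also $\mathbb E[t\mid\mathcal G]=t_0$, $\mathbb E[t^2\mid\mathcal G]=t_0^2+j$ and $|t|\le2j+1$. So only $\mathbb ER$ depends on the adversary or the menu.

Let $\ell=k^{3/4}$. Call the active set *good* if $J/4\le j\le J$ and none of the last $\ell$ rounds is active. By Chernoff's bound, it is bad with probability $\pi\le2e^{-J/16}+Jk^{-1/4}$. Given any active set, $\Pr[|U|\le2j+1]=O((j+1)/\sqrt k)$. By the Cauchy–Schwarz inequality, bad sets contribute $O(J^2\sqrt{\pi/k})$ to $\mathbb ER$.

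Given a good set, the last $\ell$ fillers are independent of $t$ and of the other fillers. Their sum has characteristic function $\cos^{2\ell}(\vartheta/2)$. By Fourier inversion, consecutive values of its mass function differ by at most $\frac1{2\pi}\int_{-\pi}^{\pi}|\vartheta|e^{-\ell\vartheta^2/4}d\vartheta\le1/\ell$, where $\pi$ in this integral is the usual constant. Replacing each indicator in $R$ by $\mathbf 1[U=0]$ therefore changes the expectation by $O(J^3/\ell)$.

The fractional part of $t$ is $\{t\}=\frac12+Z/\Lambda$, and so
$$\sum_{i\ge0}e_i(|t|-i)_+=\frac{t^2+\{t\}(1-\{t\})}2=\frac12\Big(t^2+\frac14-\frac{Z^2}{\Lambda^2}\Big).$$
Altogether, for a number $\mu$ that depends on neither the adversary nor the menu,
$$\mathbb E(t+U)_+=\mu-\frac{\mathbb E\big[Z^2;\ U=0,\ \text{good}\big]}{2\Lambda^2}+O\Big(J^3k^{-3/4}+J^2\sqrt{\pi/k}\Big).\tag{9}$$

**Putting things together.** Let $g=\rho^2/(\Lambda^2\sqrt k)$. We have $J\ge2^n$, while $J$, $\Lambda$ and $1/\rho$ are $2^{O(n)}$. So for $k=2^{Cn}$ with $C$ large, the error in (9) is $o(g)$, and $g\ge1/k$.

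For $F^+$, and for $F$ when $x\in A$, some adversary has $Z=0$ on every good set. When $x\notin A$, Claim C.1 gives $\mathbb E[Z^2\mid\mathcal G]\ge\rho^2/4$ on good sets. Moreover $\Pr[U=0,\text{ good}]=\Omega(1/\sqrt k)$. By (8) and (9),
$$\delta_{F^+,k}(\varepsilon)-\delta_{F,k}(\varepsilon)=\begin{cases}o(\lambda g)&\text{if }x\in A,\\ \Omega(\lambda g)&\text{if }x\notin A.\end{cases}$$
Since $\lambda g\ge k^{-5}$, two queries with $\eta=k^{-6}$ decide $A$. The class $\mathrm{DTIME}(2^{O(n)})$ contains an EXP-complete language, which proves part 1.

For part 2, use the time hierarchy theorem to fix $A\in\mathrm{DTIME}(4^n)\setminus\mathrm{DTIME}(2^n)$. Its instances have length $\mathrm{poly}(n)$ and satisfy $k/\eta\le2^{C'n}$ for some constant $C'$. An algorithm with exponent $c=1/(2C')$ would decide $A$ in time $\mathrm{poly}(n)\,2^{n/2}$, a contradiction. $\square$
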